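\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\title{Finite-time blowup of the unforced IPM equation\\[3pt]
from a prescribed terminal density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Zheng \cite{Z}
(see also Dai \cite{Dai}) that the unforced incompressible porous media
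equation on the two-dimensional torus blows up in finite time from smooth
data. We write down the density at the blowup time as an explicit series of
analytic layers and solve the equation backward from it. In that direction a
one-sided bound on the pressure Hessian makes the linearized equation stable,
so each layer is added by one convergent power series. A pointwise estimate
then shows that the preceding layer damps its oscillation. The proof needs no
WKB hierarchy, Gevrey calculus, terminal problem for phase means, or residual
correction. It gives the full theorem: two derivative components tend to
$+\infty$ at the origin, and the density converges in every $C^\eta$,
$\eta<1$.
\end{abstract}

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction: identities and damping}
\label{sec:intro}

Let $c=2\pi$ and $\T=\mathbb R/2\pi\Z$. For a mean-zero density $\rho$ on
$\T^2$, the incompressible porous media (IPM) equation, with periodic pressure
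$p$, is
\begin{equation}\label{eq:ipm}
 \partial_t\rho+u(\rho)\cdot\nabla\rho=0,\qquad
 u(\rho)=-c\rho e_2-\nabla p,\qquad \operatorname{div}u(\rho)=0.
\end{equation}
We call a function odd if it changes sign under $x\mapsto-x$.

\begin{theorem}\label{thm:main}
Equation \eqref{eq:ipm} has an odd mean-zero solution
$\rho\in C^\infty([0,1)\times\T^2)$, in particular with
$\rho(0)\in C^\infty(\T^2)$, for which
\[
 \lim_{t\uparrow1}\partial_2\rho(t,0)=+\infty,\qquad
 \lim_{t\uparrow1}\partial_1u_1(\rho)(t,0)=+\infty .
\]
Moreover, a single function $\rho_*$ satisfies $\rho(t)\to\rho_*$ in $C^\eta$
as $t\uparrow1$, for all $0\le\eta<1$.
\end{theorem}

This is the main theorem of \cite{Z}; the two limits are also proved in
\cite{Dai}. Our proof ends in Section~\ref{sec:limit}.

Both earlier proofs build a cascade in which each oscillatory layer amplifies
the next. The instability that amplifies a layer also amplifies every error.
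They therefore construct an expansion of very high order, select its
nonoscillatory terms by terminal value problems, bound all its terms in Gevrey
classes, and remove the residual by a further nonlinear argument.

We keep the cascade and solve the whole nonlinear problem in the opposite
direction of time. Errors then grow at most polynomially in the parameters of
the older layers, and the exact solution can be constructed directly. What must
now be proved is that the rough terminal density becomes smooth. This follows
from the fact that the oscillatory part of an exact layer obeys an ordinary
differential equation along particles, up to terms that are small multiples of
that same oscillatory part and its derivatives.

\subsection{The reversed problem and its initial density}
\label{sec:reversed}

Let $\Pi$ be the Fourier multiplier with symbol
$\xi^\perp\otimes\xi^\perp/|\xi|^2$, taken to be zero at $\xi=0$. It is the
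orthogonal projection of $L^2(\T^2)$ vector fields onto the closure of the
fields $\nabla^\perp\psi$ with $\psi$ periodic. Under the substitution
$\rho(t)=-c^{-1}P(1-t)$, equation \eqref{eq:ipm} becomes the same equation
with $c=1$:
\begin{equation}\label{eq:P}
 P_t+u\cdot\nabla P=0,\qquad u=-Pe_2-\nabla p=-\Pi(Pe_2).
\end{equation}
From now on ``solution'' refers to \eqref{eq:P}, and $t=0$ is the singular
time. Put $M=M(P)=(\partial_ju_i)_{ij}$ and $H=H(P)=\nabla^2p$.
Differentiating Darcy's law gives
\begin{equation}\label{eq:MH}
 M=-H-e_2\otimes\nabla P,\qquad
 \partial_1u_1=-H_{11},\qquad \partial_2P=-\tr H .
\end{equation}

For an integer $N\ge2$ define a direction, an envelope and a profile by
\[
 \nu_N=(1/N,1),\qquad
 \chi_N(y)=e^{N^3(\cos y_1+\cos y_2-2)},\qquad
 f_N(\theta)=\frac2d\sum_{l=1}^d\Bigl(1-\frac l{d+1}\Bigr)\frac{\sin l\theta}l,
 \quad d=N^9 .
\]
The function $1+d\,f_N'$ is the Fej\'er kernel
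$(d+1)^{-1}|\sum_{l=0}^de^{il\theta}|^2$. Hence
\begin{equation}\label{eq:profile}
 -N^{-9}\le f_N'\le1=f_N'(0).
\end{equation}
For a positive multiple $k$ of $N$ we have $k\nu_N\in\Z^2$, and we put
\begin{equation}\label{eq:layer}
 W_{N,k}(y,\theta)=-\frac{N^8}{k}\,\chi_N(y)f_N(\theta).
\end{equation}
The parameters of the stages and the singular density are
\begin{equation}\label{eq:datum}
 N_j=2^{(j!)^2},\qquad k_j=N_j^{\,j},\qquad
 P_*(x)=\sum_{j\ge J}W_{N_j,k_j}\bigl(x,k_j\nu_{N_j}\cdot x\bigr).
\end{equation}
Theorem~\ref{thm:main} will follow from this smoothing statement, with
$\rho_*=-P_*/c$.

\begin{theorem}\label{thm:reversed}
If $J$ is large enough, there is an odd solution
$P\in C^\infty((0,1]\times\T^2)$ of \eqref{eq:P} that belongs to
$C([0,1];C^\eta)$ for all $0\le\eta<1$ and satisfies
\[
 P(0)=P_*,\qquad H\ge-I\ \text{ for }t>0,\qquad
 \lim_{t\downarrow0}H_{11}(t,0)=+\infty .
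\]
\end{theorem}

We solve \eqref{eq:P} on the fixed interval $[0,1]$ from each partial sum of
\eqref{eq:datum}, treating the solution from the previous partial sum as a
known \emph{parent}.

\subsection{The increment equation in parent coordinates}

Let $P$ be a smooth solution on $[0,1]$, and let $X(t,y)$ be its particle map,
with $X(0,y)=y$. Write
\[
 F=\nabla_yX,\qquad R(y)=\nabla P(0,y).
\]
Next to functions of the label $y$, the fields $M,H,\nabla P$ are evaluated at
$X(t,y)$. We have $\det F=1$, $\nabla P=F^{-T}R$, and, by \eqref{eq:MH},
\begin{equation}\label{eq:Ft}
 F_t=MF=-HF-e_2\otimes R .
\end{equation}
Since $\det F=1$, also $F\xi^\perp=(F^{-T}\xi)^\perp$ for every vector $\xi$.
In particular $(\nabla^\perp\psi)\circ X=F\nabla^\perp(\psi\circ X)$.

Write increments $\Theta$ of the density and $U$ of the velocity as
$\Theta\circ X=w$ and $U\circ X=Fv$. Darcy's law $U=-\Pi(\Theta e_2)$ says
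that $U$ is in the range of $\Pi$ and that $U+\Theta e_2$ is orthogonal to
this range. As $X$ preserves area, this is equivalent to
\begin{equation}\label{eq:darcy}
 v=\Pi v,\qquad \Pi F^T(Fv+we_2)=0 .
\end{equation}
The operator $\Pi F^TF$ is coercive on the range of $\Pi$, so
\eqref{eq:darcy} defines a bounded operator $v=V(t)w$ on $L^2$. The density
$P+\Theta$ solves \eqref{eq:P} if and only if
\begin{equation}\label{eq:increment}
 w_t+R\cdot v+v\cdot\nabla w=0,\qquad v=V(t)w .
\end{equation}

\subsection{The leading wave and the ray identity}

The symbol of $P\mapsto u$ is $\mm(\xi)=-\xi_1\xi^\perp/(\xi\cdot\xi)$. For a
real vector $\nu\ne0$ define the following functions of $(t,y)$:
\begin{equation}\label{eq:ray-data}
 m=F^{-T}\nu,\quad n=\frac m{|m|},\quad b=F^{-1}\mm(m),\quad
 \lambda=R\cdot b,\quad a=\exp\Bigl(-\int_0^t\lambda\,ds\Bigr).
\end{equation}
A wave with phase $k\nu\cdot y$ will have wave vector $km$ and, to leading
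order, amplitude proportional to $a$ and velocity $v=bw$. By \eqref{eq:Ft},
$m_t=-M^Tm$. Using \eqref{eq:MH} and $\lambda=\mm(n)\cdot\nabla P$, we find
\[
 \partial_t\log|m|=n\cdot Hn+n_2\,n\cdot\nabla P,\qquad
 \partial_t\log a=n_1\,n^\perp\cdot\nabla P .
\]
Since $e_2=n_2n+n_1n^\perp$, the sum is $n\cdot Hn+\partial_2P$. By
\eqref{eq:MH} again,
\begin{equation}\label{eq:ray}
 \partial_t\log(a|m|)=-n^\perp\cdot Hn^\perp .
\end{equation}
If $H\ge-I$, the gradient of a wave thus grows by at most a factor $e$ on
$[0,1]$. It decays quickly wherever $H$ is large and positive in the direction
$n^\perp$.

\subsection{Related work and the origin of the ideas}

Local well-posedness for IPM is due to C\'ordoba, Gancedo, and Orive
\cite{CGO}. The cascade in which a nearly vertical layer turns and amplifies
its successor is due to C\'ordoba and Mart\'inez-Zoroa \cite{CM}, who used it
to prove blowup with a spatially smooth force. Alp\"oge, Buckmaster, and
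Coiculescu \cite{ABC} obtained a force smooth in space and time on $\T^2$. The
equations for $m$ and $a$ belong to the geometric optics of \cite{FV,LH}, and
the use of an independent phase variable is standard; see \cite{Ch}.

The idea of preserving a one-sided bound on the pressure Hessian by means of an
asymmetric profile comes from the unforced Euler construction of OpenAI
\cite{OpenAI}. Zheng \cite{Z} and Dai \cite{Dai} adapted it to IPM. From their
papers we take the identity \eqref{eq:ray}, the energy estimate for the
displacement used in Lemma~\ref{lem:linear}, and the summation of the Hessian
increments. Section~\ref{sec:turning} is a shortened, time-reversed form of
their computation at the origin. Their upper bound on $H$ is our lower bound.
The later Euler constructions \cite{ABCE,SWZ} also rely on two-point problems
and high-order expansions.

Solving backward from a singular state is an old device. It was used for splash
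singularities in \cite{CCFGG}, and for a cascade with $C^{1,\alpha}$ Euler data
in \cite{CMZ}. In \cite{CM,Z,Dai} the leading wave is normalized at a late
time, but the nonlinear solution is not obtained from terminal data. Our
existence proof is a quadratic case of the abstract Cauchy--Kovalevskaya
argument \cite{Nir,Nis}. Analyticity absorbs a derivative loss like that of the
hydrostatic Euler equations \cite{KTVZ}. The complex translation in
Lemma~\ref{lem:linear} is the argument of Combes and Thomas \cite{CT}.

What is new here is the use of the nonlinear terminal value problem with the
explicit density \eqref{eq:datum}, its solution by the series of
Lemma~\ref{lem:existence}, and the pointwise estimate of
Lemma~\ref{lem:oscillation}. These replace the expansion and its correction.
They also make activation times, shrinking time intervals, and rounding of
frequencies unnecessary. No result from the works above is assumed in the
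proof.

\subsection*{Organization and notation}

Section~\ref{sec:linear} bounds the linearized equation.
Section~\ref{sec:child} adds one layer to a parent, and
Section~\ref{sec:turning} shows that the previous layer damps it.
Section~\ref{sec:induction} closes the induction, and Section~\ref{sec:limit}
takes the limit.

We write $\xi^\perp=(-\xi_2,\xi_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$
and $(\xi\otimes\zeta)_{ij}=\xi_i\zeta_j$. The dot product is bilinear, also
for complex vectors. Vector norms are Euclidean, matrix norms are operator
norms, and symmetric matrices are compared as quadratic forms. The letter $C$
denotes absolute constants, and $C_q$ denotes constants that depend only on
$q$. Both may change from line to line. Since $K,N\ge2$, constant factors are
absorbed into the powers $K^C$ and $N^C$.

\section{The linearized equation around a parent}
\label{sec:linear}

\begin{definition}
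Let $K\ge2$. A smooth, real, odd solution $P$ on $[0,1]\times\T^2$ has
\emph{class $K$} if $P(0)$ and $X(t)-\mathrm{id}$, $0\le t\le1$, extend
holomorphically to the strip $|\Imag y|<1/K$ with modulus at most $K$. It is a
\emph{parent} if in addition $H\ge-I$ everywhere.
\end{definition}

Class $K$ implies class $K'$ for all $K'\ge K$. Oddness gives zero mean and
$X(t,0)=0$, and it makes $F$ and $R$ even.

\begin{lemma}[Coefficient bounds]\label{lem:coefficients}
Let $P$ be a parent of class $K$ and let $1\le|\nu|\le2$. On a strip
$|\Imag y|<K^{-C}$, the fields $F$, $F^{-1}$, $R$, $m$, $(m\cdot m)^{-1}$,
$b$, $\lambda$ are holomorphic in $y$ and continuous in $t$, and their
$y$-derivatives of order $q\ge0$ are bounded by $K^{C_q}$. For real $y$ and
$0\le s\le t\le1$ we have $|M|+|H|\le K^C$ and
\begin{equation}\label{eq:a-bound}
 (a|m|)(t,y)\le e\,(a|m|)(s,y),\qquad a(t,y)\le K^Ca(s,y).
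\end{equation}
\end{lemma}

\begin{proof}
Cauchy's estimates bound $F$ and $R$ on half the original strip. Continuity in
$t$ passes from the real torus to this strip because the extensions are
uniformly bounded. As $\det F=1$, the entries of $F^{-1}$ are those of $F$ up
to sign. For real $y$ the relation $F^Tm=\nu$ gives $|m|\ge K^{-C}$, so
$|m\cdot m|\ge K^{-C}$ on a thinner strip. This proves the first assertion.

The chain rule $\nabla_x=F^{-T}\nabla_y$ gives $\|P(t)\|_{C^3}\le K^C$. The
Sobolev embedding, the boundedness of $\Pi$ on $H^3$ and \eqref{eq:MH} then
bound $M$ and $H$. Finally, \eqref{eq:a-bound} follows from \eqref{eq:ray},
$H\ge-I$ and $K^{-C}\le|m|\le K^C$.
\end{proof}

Let $S(t,s)$, $0\le s\le t\le1$, be the propagator on $L^2$ of the linear
equation $w_t+R\cdot V(t)w=0$. For an operator $T$, let $T(\xi,\xi')$ be the
Fourier coefficient at $\xi$ of $Te^{i\xi'\cdot y}$. A direct use of Gronwall's
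inequality bounds $S$ only by $\exp(K^C)$. The sign of $H$ gives much more.

\begin{lemma}[Polynomial bound for the propagator]\label{lem:linear}
For a parent of class $K$ there is $\sigma=K^{-C}$ such that
\begin{equation}\label{eq:matrix}
 |V(t)(\xi,\xi')|+|S(t,s)(\xi,\xi')|\le K^Ce^{-\sigma|\xi-\xi'|},
 \qquad \xi,\xi'\in\Z^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Complex translation.}
For $\zeta\in\mathbb C^2$ with $|\zeta|<2\sigma$, put
$F_\zeta=F(t,y+\zeta)$ and $R_\zeta=R(y+\zeta)$. If $\sigma$ is a small enough
power of $1/K$, then
\[
 |F_\zeta-F|+|R_\zeta-R|\le\sigma K^C .
\]
Since $F^TF\ge K^{-C}I$, the operator $\Pi F_\zeta^TF_\zeta$ then has an
inverse of norm at most $K^C$ on the range of $\Pi$. Using $F_\zeta,R_\zeta$ in
place of $F,R$ therefore defines operators $V_\zeta$ and $S_\zeta$ on $L^2$,
holomorphic in $\zeta$, with $\|V_\zeta\|\le K^C$.

For real $\zeta$ these are $V$ and $S$ conjugated by a translation, so
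\[
 T_\zeta(\xi,\xi')=e^{i\zeta\cdot(\xi-\xi')}\,T(\xi,\xi'),
 \qquad T\in\{V(t),S(t,s)\}.
\]
By analytic continuation this holds for complex $\zeta$ too. For $\xi\ne\xi'$
take $\zeta=-i\sigma(\xi-\xi')/|\xi-\xi'|$. We see that \eqref{eq:matrix}
follows once $\|S_\zeta(t,s)\|\le K^C$.

\textbf{Step 2. Energy of the displacement.}
All norms in this step are $L^2$ norms. Let $w(t)=S_\zeta(t,s)\phi$ and
$z(t)=\int_s^tV_\zeta w\,dt'$. Then
\[
 z=\Pi z,\qquad w=\phi-R_\zeta\cdot z,\qquad
 \|z_t\|\le K^C(\|\phi\|+\|z\|),
\]
and \eqref{eq:darcy} reads
$\Pi F_\zeta^T\bigl(F_\zeta z_t-(R_\zeta\cdot z)e_2+\phi e_2\bigr)=0$.
By \eqref{eq:Ft}, $Fz_t-(R\cdot z)e_2=(Fz)_t+HFz$. Replacing
$F_\zeta,R_\zeta$ by $F,R$ thus gives
\[
 \Pi F^T\bigl((Fz)_t+HFz\bigr)=E,\qquad
 \|E\|\le K^C(\|\phi\|+\sigma\|z\|),
\]
where $C$ does not increase when $\sigma$ is decreased. Take the real part of
the Hermitian product with $z$. Since $H\ge-I$ and $\|z\|\le K^C\|Fz\|$,
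\[
 \frac12\frac d{dt}\|Fz\|^2\le\|Fz\|^2+\|E\|\,\|z\|
 \le(2+\sigma K^C)\|Fz\|^2+K^C\|\phi\|^2 .
\]
Decrease $\sigma$ so that $\sigma K^C\le1$ here. As $z(s)=0$, Gronwall's
inequality gives $\|z\|\le K^C\|\phi\|$, and hence $\|w\|\le K^C\|\phi\|$.
\end{proof}

\section{The exact child}
\label{sec:child}

In this section $P$ is a parent of class $N$ and $k$ is a positive multiple of
$N$. We drop the subscripts on $\nu_N,\chi_N,f_N,W_{N,k}$ and put
$\kappa=k\nu\in\Z^2$, so that $|\kappa|\le2k$. With the notation
\eqref{eq:ray-data}, define the relative size of the gradient of the layer by
\begin{equation}\label{eq:g}
 g(t,y)=\chi(y)\,a(t,y)\,|m(t,y)| .
\end{equation}
By \eqref{eq:a-bound}, $0<g\le6\chi\le6$.

\begin{proposition}\label{prop:child}
There is an absolute constant $A_0$ such that, if $k\ge N^{A_0}$, there is a
solution $P+\Theta$ of class $k^2$ with $\Theta(0,x)=W(x,\kappa\cdot x)$ and
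with the following properties for $0\le t\le1$. At the point $x=X(t,y)$,
\begin{equation}\label{eq:leading}
 \begin{aligned}
 \bigl|M(P+\Theta)-M(P)-N^8gf'(\kappa\cdot y)\,n_1\,n^\perp\otimes n\bigr|
 &\le1/N,\\
 \bigl|H(P+\Theta)-H(P)-N^8gf'(\kappa\cdot y)\,n_2\,n\otimes n\bigr|
 &\le1/N .
 \end{aligned}
\end{equation}
For every integer $q\ge0$,
\begin{equation}\label{eq:Cq}
 \|\Theta(t)\|_{C^q}\le N^{C_q}\Bigl(k^{-1}+k^{q-1}\sup_yg(t,y)\Bigr).
\end{equation}
\end{proposition}

The proof fills this section. It uses finitely many conditions of the form
$k\ge N^C$, and $A_0$ is the largest of their exponents.

\subsection{The lifted equation and its solution}

We work with functions of $(y,\theta)\in\T^2\times\T$. Put
\[
 \phi^\sharp(y)=\phi(y,\kappa\cdot y),\qquad D=\nabla_y+\kappa\partial_\theta .
\]
We write $\bar\phi$ for the average in $\theta$ and
$\tilde\phi=\phi-\bar\phi$ for the oscillatory part. An operator $T$ on
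functions of $y$ is lifted, under the same name, by the rule
\[
 T\bigl(\phi(y)e^{il\theta}\bigr)
 =e^{il(\theta-\kappa\cdot y)}\,T\bigl(\phi(y)e^{il\kappa\cdot y}\bigr),
 \qquad l\in\Z .
\]
Lifting respects composition, leaves multiplication by functions of $y$
unchanged, and turns $\nabla$ into $D$. It also satisfies
$(T\phi)^\sharp=T\phi^\sharp$. Hence, if
\begin{equation}\label{eq:lifted}
 w_t+R\cdot v+v\cdot Dw=0,\qquad v=V(t)w,\qquad w(0)=W,
\end{equation}
then $w^\sharp$ solves \eqref{eq:increment}. By \eqref{eq:darcy}, the lifted
velocity $v=Vw$ obeys
\begin{equation}\label{eq:div-curl}
 D\cdot v=0,\qquad D^\perp\cdot F^T(Fv+we_2)=0 .
\end{equation}
The first relation contains the cancellation in the nonlinear term. In Fourier
variables it reads $(\xi+l\kappa)\cdot\hat v(\xi,l)=0$, so
\begin{equation}\label{eq:transverse}
 |\kappa\cdot\hat v(\xi,l)|\le|\xi|\,|\hat v(\xi,l)|\qquad(l\ne0).
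\end{equation}
The average $\bar v$ has no such property. We compensate by giving it a larger
weight in the norm
\[
 \|\phi\|_r=\sum_{\xi,l}\mu_l\,\omega\,e^{r\omega}\,|\hat\phi(\xi,l)|,
 \qquad \omega=1+|\xi|+|l|,\qquad
 \mu_0=k^{1/2},\quad \mu_l=1\ \ (l\ne0).
\]

Fix a radius $r_0=N^{-C}\le N^{-9}/4$ so small that $4r_0\le\sigma$, that the
bounds of Lemma~\ref{lem:coefficients} hold for $|\Imag y|\le2r_0$, and that
\begin{equation}\label{eq:slow}
 |\lambda(t,y)-\lambda(t,y_0)|\le1,\qquad |\chi(y)|\le e\,\chi(y_0)
 \qquad(y_0\text{ real},\ |y-y_0|<r_0).
\end{equation}
Here Lemmas~\ref{lem:coefficients} and~\ref{lem:linear} are applied with
$K=N$.

\begin{lemma}[Solution by a power series]\label{lem:existence}
If $k\ge N^C$, problem \eqref{eq:lifted} has a solution on $[0,1]$ with
$\|w(t)\|_{r_0}+\|v(t)\|_{r_0}\le N^C/k$. The function $w^\sharp$ is real and
odd.
\end{lemma}

\begin{proof}
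\textbf{Step 1. The datum and the linear operators.}
The functions $\chi$ and $f$ are bounded by an absolute constant for
$|\Imag y|,|\Imag\theta|\le N^{-9}$. The Fourier coefficients of $\chi f$ are
therefore at most $Ce^{-N^{-9}(|\xi|+|l|)}$, and they vanish for $l=0$. Thus
$\|W\|_{2r_0}\le N^C/k$.

The lifted operators $V$ and $S$ preserve $l$. On the mode $l$ their entries
are $T(\xi+l\kappa,\xi'+l\kappa)$, which obey the bound \eqref{eq:matrix}.
Moving from $\xi'$ to $\xi$ changes $\omega e^{r\omega}$ by a factor of at most
$(1+|\xi-\xi'|)e^{r|\xi-\xi'|}$. Since $2r_0\le\sigma/2$, summing over
$\xi-\xi'$ gives
\begin{equation}\label{eq:VS}
 \|V(t)\phi\|_r+\|S(t,s)\phi\|_r\le N^C\|\phi\|_r\qquad(0<r\le2r_0).
\end{equation}
By dominated convergence, both operators are strongly continuous in time in
these norms.

\textbf{Step 2. The nonlinear term.}
We claim that, for $0<r<r'\le2r_0$,
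\begin{equation}\label{eq:bilinear}
 \|V\phi\cdot D\psi\|_r\le\frac{N^Ck^{1/2}}{r'-r}\,\|\phi\|_{r'}\|\psi\|_{r'} .
\end{equation}
Let $\hat v$ be the coefficient of $V\phi$ at $(\xi,l)$, let $(\xi',l')$ be a
frequency of $\psi$, and let $\omega,\omega'$ be their weights. Then
\[
 \mu_{l+l'}\,|\hat v\cdot(\xi'+l'\kappa)|
 \le2k^{1/2}\,\mu_l\mu_{l'}\,\omega\omega'\,|\hat v| .
\]
Indeed, if $l\ne0$ or $l'=0$, then
$|\hat v\cdot(\xi'+l'\kappa)|\le\omega\omega'|\hat v|$ by
\eqref{eq:transverse}, while $\mu_{l+l'}\le k^{1/2}$. If $l=0\ne l'$, the left
side is at most $2k\omega'|\hat v|$, while $\mu_l\mu_{l'}=k^{1/2}$. The weight
$\omega''$ of the output frequency is at most $\omega+\omega'$, so
\[
 \omega''e^{r\omega''}\le(r'-r)^{-1}e^{r'\omega}e^{r'\omega'} .
\]
Multiply these two inequalities, sum, and use \eqref{eq:VS}. This proves
\eqref{eq:bilinear}.

\textbf{Step 3. The series.}
Define $w^{(1)}(t)=S(t,0)W$ and
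\begin{equation}\label{eq:series}
 w^{(q)}(t)=-\sum_{j=1}^{q-1}\int_0^tS(t,s)
 \bigl(Vw^{(j)}\cdot Dw^{(q-j)}\bigr)(s)\,ds\qquad(q\ge2).
\end{equation}
We show by induction that, for all $0<r<2r_0$,
\[
 \|w^{(q)}(t)\|_r\le\alpha_q\Bigl(\frac t{2r_0-r}\Bigr)^{q-1},\qquad
 \alpha_1=\frac{N^C}k,\quad
 \alpha_q=\Lambda\sum_{j=1}^{q-1}\alpha_j\alpha_{q-j},\quad
 \Lambda=N^Ck^{1/2}.
\]
The case $q=1$ is Step 1. For $q\ge2$ apply \eqref{eq:VS} and
\eqref{eq:bilinear} with $r'=r+(2r_0-r)/q$. The step is completed by
\[
 \frac1{r'-r}\int_0^t\Bigl(\frac s{2r_0-r'}\Bigr)^{q-2}ds
 =\Bigl(\frac q{q-1}\Bigr)^{q-1}\Bigl(\frac t{2r_0-r}\Bigr)^{q-1}
 \le e\Bigl(\frac t{2r_0-r}\Bigr)^{q-1}.
\]

The recursion for $\alpha_q$ is that of the Catalan numbers, so
$\alpha_q\le\alpha_1(4\Lambda\alpha_1)^{q-1}$. Now
$\Lambda\alpha_1=N^Ck^{-1/2}$, which is at most $r_0/8$ when $k\ge N^C$.
Then $w=\sum_qw^{(q)}$ converges in $\|\cdot\|_{r_0}$, uniformly on $[0,1]$,
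and $\|w\|_{r_0}\le2\alpha_1$. By \eqref{eq:bilinear} we may sum
\eqref{eq:series} at any smaller radius, which gives the Duhamel form of
\eqref{eq:lifted}. The bound on $v$ follows from \eqref{eq:VS}.

Since $F$ and $R$ are real and even, the unlifted operators $V$ and $S$
preserve real odd functions. Restricting \eqref{eq:series} to
$\theta=\kappa\cdot y$ shows inductively that each $(w^{(q)})^\sharp$ is real
and odd.
\end{proof}

By the definition of the norm and by \eqref{eq:transverse}, the functions
$w,v$ are holomorphic on $\Omega=\{|\Imag y|<r_0,\ |\Imag\theta|<r_0\}$, and
there
\begin{equation}\label{eq:apriori}
 |w|+|v|\le N^Ck^{-1},\qquad
 |\bar w|+|\nabla_y\bar w|+|\bar v|\le N^Ck^{-3/2},\qquad
 |\kappa\cdot v|\le N^Ck^{-1/2}.
\end{equation}

\subsection{The oscillatory part along a particle}

Fix a real label $y_0$. For an integer $q\ge0$ let $|\phi|_q$ be the supremum
of $|\phi|$ over the complex set
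\[
 |y-y_0|<2^{-q}r_0,\qquad |\Imag\theta|<2^{-q}r_0 .
\]
Averaging in $\theta$ and the mean-zero primitive $\partial_\theta^{-1}$ are
convolutions in the real $\theta$ direction with bounded kernels. They are
therefore bounded in each $|\cdot|_q$. By Cauchy's estimate,
$|\nabla_{y,\theta}\phi|_{q+1}\le2^qN^C|\phi|_q$.

\begin{lemma}[Pointwise control of the oscillation]\label{lem:oscillation}
Uniformly in $y_0$ and $t\in[0,1]$, and for every $q\ge0$,
\begin{align}
 |\tilde w-aW|_1+|\tilde v-abW|_1&\le N^Ck^{-3/2},\label{eq:first-order}\\
 |\tilde w|_q+|\tilde v|_q
 &\le N^{C_q}k^{-1}\bigl(\chi(y_0)a(t,y_0)+k^{-q/2}\bigr).\label{eq:all-orders}
\end{align}
\end{lemma}

\begin{proof}
Write $Z_q(t)=|\tilde w(t)|_q+|\tilde v(t)|_q$ and
$\varepsilon_q=2^qN^Ck^{-1/2}$, where the absolute constant $C$ may increase
during the proof.

\textbf{Step 1. The velocity.}
Put $G=F^T(F\tilde v+\tilde we_2)$. Since $F$ does not depend on $\theta$, the
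oscillatory parts of \eqref{eq:div-curl} are
\[
 \nu\cdot\tilde v=-k^{-1}\partial_\theta^{-1}(\nabla_y\cdot\tilde v),\qquad
 \nu^\perp\cdot G=-k^{-1}\partial_\theta^{-1}(\nabla_y^\perp\cdot G).
\]
On the other hand, $\nu\cdot\tilde v=m\cdot F\tilde v$. Also
$F\nu^\perp=m^\perp$, so $\nu^\perp\cdot G=m^\perp\cdot F\tilde v+m_1\tilde w$.
Expanding $F\tilde v$ in the basis $m,m^\perp$ gives
\[
 F\tilde v=\mm(m)\tilde w
 +\frac{(\nu\cdot\tilde v)\,m+(\nu^\perp\cdot G)\,m^\perp}{m\cdot m}.
\]
With Lemma~\ref{lem:coefficients} and Cauchy's estimate, these formulas yield
\begin{equation}\label{eq:v-local}
 |\tilde v-b\tilde w|_{q+1}\le\varepsilon_qZ_q(t).
\end{equation}

\textbf{Step 2. The density.}
The term $\bar v\cdot\nabla_y\bar w$ does not depend on $\theta$. The
oscillatory part of \eqref{eq:lifted} is therefore
\[
 \tilde w_t+\lambda\tilde w=-R\cdot(\tilde v-b\tilde w)-\tilde Q,\qquad
 Q=v\cdot\nabla_y\tilde w+\tilde v\cdot\nabla_y\bar w
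 +(\kappa\cdot v)\,\partial_\theta\tilde w .
\]
Each term of $Q$ contains an oscillatory factor, and by \eqref{eq:apriori} its
other factor is at most $N^Ck^{-1/2}$. Together with \eqref{eq:v-local}, this
gives
\[
 |\tilde w_t+\lambda\tilde w|_{q+1}\le\varepsilon_qZ_q(t).
\]
Integrate this ordinary differential equation at fixed $(y,\theta)$, starting
from $\tilde w(0)=W$. By \eqref{eq:slow}, its propagator satisfies
$|a(t,y)/a(s,y)|\le e\,a(t,y_0)/a(s,y_0)$. Using \eqref{eq:v-local} once more,
we obtain
\begin{equation}\label{eq:duhamel}
 |\tilde w-aW|_{q+1}+|\tilde v-abW|_{q+1}
 \le\varepsilon_q\Bigl(Z_q(t)
 +\int_0^t\frac{a(t,y_0)}{a(s,y_0)}\,Z_q(s)\,ds\Bigr).
\end{equation}

\textbf{Step 3. Iteration.}
By \eqref{eq:apriori}, $Z_0\le N^Ck^{-1}$. This is \eqref{eq:all-orders} for
$q=0$. Inserted in \eqref{eq:duhamel}, it gives \eqref{eq:first-order} by
\eqref{eq:a-bound}.

Suppose that \eqref{eq:all-orders} holds for some $q$. By \eqref{eq:a-bound},
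\[
 \frac{a(t,y_0)}{a(s,y_0)}\bigl(\chi(y_0)a(s,y_0)+k^{-q/2}\bigr)
 \le\chi(y_0)a(t,y_0)+N^Ck^{-q/2}.
\]
The right side of \eqref{eq:duhamel} is thus at most
$N^{C_q}k^{-3/2}\bigl(\chi(y_0)a(t,y_0)+k^{-q/2}\bigr)$. By \eqref{eq:slow},
\[
 |aW|_0+|abW|_0\le N^Ck^{-1}\chi(y_0)a(t,y_0).
\]
Adding the two bounds gives \eqref{eq:all-orders} for $q+1$. No condition on
$k$ depending on $q$ was used.
\end{proof}

\subsection{The physical solution and its particle map}

\begin{proof}[Proof of Proposition~\ref{prop:child}]
Define $\Theta\circ X=w^\sharp$ and $U\circ X=Fv^\sharp$. By
\eqref{eq:increment}, $P+\Theta$ is a real odd solution with velocity $u+U$. It
is $C^1$ in time with values in $C^\infty(\T^2)$. Differentiating \eqref{eq:P}
repeatedly shows that it is smooth in time as well.

\textbf{Step 1. First derivatives.}
By \eqref{eq:apriori} and \eqref{eq:first-order}, the differences $w-aW$ and
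$Fv-a\,\mm(m)W$ are at most $N^Ck^{-3/2}$ on a complex neighborhood of the real
points of width $r_0/2$. Their first derivatives at real points obey the same
bound. The physical gradient acts on lifted functions as
\[
 F^{-T}D=F^{-T}\nabla_y+km\,\partial_\theta .
\]
On the two leading terms, $F^{-T}\nabla_y$ contributes at most $N^C/k$.
Therefore, at $x=X(t,y)$ and up to errors of size $N^Ck^{-1/2}$,
\[
 \nabla\Theta\approx-N^8gf'\,n,\qquad
 \nabla U\approx-N^8gf'\,\mm(n)\otimes n=N^8gf'\,n_1\,n^\perp\otimes n .
\]
By \eqref{eq:MH}, the increment of $H$ is $-\nabla U-e_2\otimes\nabla\Theta$.
Since $e_2-n_1n^\perp=n_2n$, we obtain \eqref{eq:leading} for $k\ge N^C$.

\textbf{Step 2. Higher derivatives.}
A physical derivative of $\Theta$ of order at most $q$ is a combination of
$D$-derivatives of $w$ of order at most $q$, with coefficients bounded by
$N^{C_q}$. On $\bar w$ we have $D=\nabla_y$, so by \eqref{eq:apriori} and
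Cauchy's estimates $\bar w$ contributes at most $N^{C_q}k^{-3/2}$. By
\eqref{eq:all-orders} with index $2q$, the contribution of $\tilde w$ at a
label $y_0$ is at most
\[
 N^{C_q}k^q\,|\tilde w|_{2q}
 \le N^{C_q}\bigl(k^{q-1}\chi(y_0)a(t,y_0)+k^{-1}\bigr).
\]
As $\chi a=g/|m|\le N^Cg$, this proves \eqref{eq:Cq}.

\textbf{Step 3. The class of the child.}
Let $Y_t=v(t,Y,\kappa\cdot Y)$ with $Y(0,y)=y$. For real $y$,
\[
 \partial_t[X(t,Y)]=(u+U)(t,X(t,Y)),
\]
so $X(t,Y)$ is the particle map of the child. Now let $|\Imag y|<k^{-2}$. For
$k\ge N^C$, both $|\Imag y|$ and $|\Imag\kappa\cdot y|$ are less than $r_0/4$.
While $(Y,\kappa\cdot Y)\in\Omega$, the bounds \eqref{eq:apriori} give
\[
 |Y_t|+|\kappa\cdot Y_t|\le N^Ck^{-1/2}\le r_0/4 .
\]
Hence $(Y,\kappa\cdot Y)$ stays in a compact subset of $\Omega$, modulo
periods, for $0\le t\le1$. So $Y$ is holomorphic in $y$, with $|Y-y|\le1$ and
$|\Imag Y|<1/N$. It follows that $X(t,Y)-y$ is holomorphic and bounded by
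$N+1\le k^2$. The same is true of the initial density $P(0)+W^\sharp$, because
$|W|\le N^C/k\le1$ on $\Omega$.
\end{proof}

\section{Turning and damping at the origin}
\label{sec:turning}

We show that the newest layer of a solution acts near the origin as a constant
shear for a short time, and that this shear damps the next layer. For an
integer $L\ge2$ put $\beta=\nu_L/|\nu_L|$. We say that a solution
\emph{carries an $L$-shear} if
\begin{equation}\label{eq:shear}
 |M(t,0)-L^7\beta^\perp\otimes\beta|+|H(t,0)-L^8\beta\otimes\beta|\le L^3
 \qquad(0\le t\le L^{-6}).
\end{equation}

\begin{lemma}[Creation of a shear and damping by a shear]\label{lem:turning}
There are absolute constants $A_1,L_0\ge2$ with the following properties. Let
$P$ be a parent of class $K\ge L_0$, and let $N\ge K^{A_1}$ be an integer.
\begin{enumerate}
\item[(i)] Every child $P+\Theta$ given by Proposition~\ref{prop:child}
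carries an $N$-shear.
\item[(ii)] Suppose that $P$ carries an $L$-shear, with $L_0\le L\le K$. Then
at every $(t,y)\in[0,1]\times\T^2$ the functions $g$ and $n$ of the new layer
satisfy at least one of the conditions
\begin{equation}\label{eq:alternative}
 g(t,y)\le e^{-\sqrt L/20},\qquad\text{or}\qquad
 n_2(t,y)>0\ \text{ and }\ t<L^{-6}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coefficients} we may choose $A_1$ so that, on the real torus,
\begin{equation}\label{eq:separation}
 |M(P)|+|H(P)|\le N^{1/2},\qquad
 |\nabla_ym|+|\nabla_y\log(a|m|)|\le N/K .
\end{equation}

\textbf{Step 1. Proof of (i).}
The origin is a fixed particle, and $\chi(0)=f'(0)=1$. At $t=0$ we have
$g=|\nu_N|$ and $n=\nu_N/|\nu_N|$ there. The two leading matrices in
\eqref{eq:leading} are then exactly the matrices in \eqref{eq:shear} with
$L=N$. By $m_t=-M^Tm$, \eqref{eq:ray} and \eqref{eq:separation},
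\[
 |n_t|+|\partial_t\log g|\le N^{1/2}.
\]
For $t\le N^{-6}$ the leading matrices thus change by at most
$CN^8N^{1/2}N^{-6}=CN^{5/2}$. The parent and the errors in \eqref{eq:leading}
contribute at most $N^{1/2}+2/N$. The total is less than $N^3$ if $L_0$ is
large.

\textbf{Step 2. The wave vector at the origin.}
We turn to (ii), and take $y=0$ in this step and the next. Put
$\tau=L^6t\in[0,1]$. The matrix $M_*=L^7\beta^\perp\otimes\beta$ has square
zero, so the equation $m_t=-M_*^Tm$ has propagator $I-tM_*^T$, of norm at most
$1+L$. Its solution with initial value $\nu_N$ is
\[
 m_*=\nu_N-\tau L\,(\beta^\perp\cdot\nu_N)\,\beta .
\]
Since $N\ge L^2$,
\[
 \beta^\perp\cdot\nu_N=\frac{L^{-1}-N^{-1}}{|\nu_L|}=L^{-1}+O(L^{-2}),
\]
and so $m_*=(1-\tau)e_2+O(L^{-1})$. Duhamel's formula and \eqref{eq:shear} give
\[
 \sup_\tau|m-m_*|\le(1+L)\,L^3L^{-6}\sup_\tau|m| .
\]
Hence $m-m_*=O(L^{-2})$. We conclude that, for $0\le\tau\le1$,
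\begin{equation}\label{eq:m}
 m=(1-\tau)e_2+O(L^{-1}),\qquad \beta^\perp\cdot m=L^{-1}+O(L^{-2}).
\end{equation}

\textbf{Step 3. Damping at the origin.}
Let $\tau_*=1-L^{-1/2}$ and $t_*=L^{-6}\tau_*$. For $\tau\le\tau_*$ and large
$L_0$, \eqref{eq:m} gives
\[
 m_2\ge\tfrac12L^{-1/2},\qquad |m|\le2(1-\tau),\qquad
 |\beta\cdot n^\perp|=\frac{|\beta^\perp\cdot m|}{|m|}\ge\frac1{4L(1-\tau)} .
\]
By \eqref{eq:ray} and \eqref{eq:shear},
\[
 \frac d{d\tau}\log(a|m|)\le-L^2(\beta\cdot n^\perp)^2+L^{-3}
 \le-\frac1{16(1-\tau)^2}+L^{-3}.
\]
Integrating over $[0,\tau_*]$ gives $(a|m|)(t_*,0)\le Ce^{-\sqrt L/16}$.

\textbf{Step 4. Other labels.}
Take $y\in[-\pi,\pi]^2$. If $|y|\le1/N$, then by \eqref{eq:separation} both $m$
and $\log(a|m|)$ differ from their values at the origin by at most
$1/K\le1/L$. For $t\le t_*$ this gives $m_2(t,y)>0$. For $t\ge t_*$ it gives,
with \eqref{eq:a-bound}, $g(t,y)\le Ce^{-\sqrt L/16}$.

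If $|y|>1/N$, then $1-\cos y_i\ge y_i^2/5$ gives
$g(t,y)\le6\chi(y)\le6e^{-N/5}$ at all times. For large $L_0$, both bounds on
$g$ are at most $e^{-\sqrt L/20}$.
\end{proof}

\section{Closing the stage induction}
\label{sec:induction}

Recall that $N_j=2^{(j!)^2}=N_{j-1}^{\,j^2}$ and $k_j=N_j^{\,j}$, and put
$K_j=k_j^2$. Fix $J\ge9$ so large that $N_{J-1}\ge L_0$,
$\sum_{j\ge J}7/N_j\le1$, and, for all $j\ge J$,
\begin{equation}\label{eq:scales}
 k_j\ge N_j^{A_0},\qquad N_j\ge K_{j-1}^{A_1},\qquad
 e^{-\sqrt{N_{j-1}}/20}\le k_j^{-j}.
\end{equation}
The first condition holds if $J\ge A_0$. The second holds if $J\ge2A_1$,
because $K_{j-1}\le N_j^{2/j}$. The third holds for large $J$ because
\[
 j\log k_j=j^4\log N_{j-1}\le(\log N_{j-1})^5 .
\]

\begin{proposition}\label{prop:induction}
Put $P_{J-1}=0$. For each $j\ge J$ there is a parent $P_j=P_{j-1}+\Theta_j$ of
class $K_j$ that carries an $N_j$-shear, such that $\Theta_j(0)$ is the term
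with index $j$ in \eqref{eq:datum} and
\begin{equation}\label{eq:budget}
 H(P_j)\ge H(P_{j-1})-\frac7{N_j}\,I\qquad\text{on }[0,1]\times\T^2 .
\end{equation}
The increments satisfy
\begin{align}
 \|\Theta_j(t)\|_{C^0}&\le N_j^{C-j},\qquad
 \|\Theta_j(t)\|_{C^1}\le N_j^{C}
 &&(0\le t\le1),\label{eq:low}\\
 \|\Theta_j(t)\|_{C^q}&\le N_j^{C_q-j}
 &&(N_{j-1}^{-6}\le t\le1,\ \ j>J,\ \ j\ge q).\label{eq:high}
\end{align}
\end{proposition}

\begin{proof}
The zero solution is a parent of class $K_{J-1}$. Suppose that the stages up to
$j-1$ have been constructed. By \eqref{eq:scales} we may apply
Proposition~\ref{prop:child} to $P_{j-1}$ with $N=N_j$ and $k=k_j$. It gives a
solution $P_j$ of class $K_j$ with the required initial density. By
Lemma~\ref{lem:turning}(i), $P_j$ carries an $N_j$-shear.

At every $(t,y)$, the new layer has $n_2>0$ or $g\le k_j^{-j}$. For $j=J$ this
is because the parent is zero, so that $m=\nu_{N_J}$. For $j>J$ it follows from
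Lemma~\ref{lem:turning}(ii) with $L=N_{j-1}$ and from \eqref{eq:scales}. Where
$n_2>0$, the bounds \eqref{eq:profile} and $g\le6$ give
\[
 N_j^8\,gf'n_2\ge-6/N_j .
\]
Where $g\le k_j^{-j}$, the same quantity is at most $1/N_j$ in absolute value.
Hence \eqref{eq:leading} implies \eqref{eq:budget}. Summing \eqref{eq:budget}
over the stages up to $j$ gives $H(P_j)\ge-I$. Thus $P_j$ is a parent, and the
induction continues.

The bounds \eqref{eq:low} are \eqref{eq:Cq} for $q=0,1$, with $g\le6$. If $j>J$
and $t\ge N_{j-1}^{-6}$, then \eqref{eq:alternative} gives
$\sup_yg\le k_j^{-j}$, and \eqref{eq:Cq} gives \eqref{eq:high}.
\end{proof}

\section{The limiting solution and finite-time blowup}
\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:reversed}]
Interpolating the bounds \eqref{eq:low} gives, for $0\le\eta<1$,
\[
 \sup_{0\le t\le1}\|\Theta_j(t)\|_{C^\eta}\le N_j^{C-(1-\eta)j}.
\]
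The right side is summable in $j$. Hence $P_j$ converges in
$C([0,1];C^\eta)$ for every such $\eta$. The limit $P$ is odd and satisfies
$P(0)=P_*$.

Fix $t_0>0$ and $q\ge0$. For all large $j$, the bound \eqref{eq:high} holds on
$[t_0,1]$, and it is summable. Thus $P_j\to P$ in $C([t_0,1];C^q)$. Since $\Pi$
is bounded on all Sobolev spaces, the velocities and the pressure Hessians also
converge with all spatial derivatives. We may pass to the limit in the
time-integrated form of \eqref{eq:P}, so $P$ is a solution on $(0,1]$.
Differentiating the equation repeatedly in time gives
$P\in C^\infty((0,1]\times\T^2)$.

Summing \eqref{eq:budget} over all stages after the $j$th gives
\[
 H(P)\ge H(P_j)-I\qquad(0<t\le1,\ \ j\ge J-1).
\]
The case $j=J-1$ is $H(P)\ge-I$. For $j\ge J$ we use the shear
\eqref{eq:shear} carried by $P_j$, whose direction has
$\beta_1^2=1/(N_j^2+1)$. This gives
\[
 H_{11}(P)(t,0)\ge\frac{N_j^8}{N_j^2+1}-N_j^3-1\ge\frac14N_j^6
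 \qquad(0<t\le N_j^{-6}).
\]
Since $j$ is arbitrary, $H_{11}(P)(t,0)\to+\infty$ as $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho(t,x)=-c^{-1}P(1-t,x)$, with $P$ from Theorem~\ref{thm:reversed}.
This function is odd, hence of zero mean, and it is smooth on
$[0,1)\times\T^2$. Its Darcy velocity is $u(\rho)(t)=-u(1-t)$, where $u$ is the
velocity of $P$, so $\rho$ solves \eqref{eq:ipm}. By \eqref{eq:MH} and
$H_{22}\ge-1$,
\[
 \partial_1u_1(\rho)(t,0)=H_{11}(1-t,0),\qquad
 c\,\partial_2\rho(t,0)=\tr H(1-t,0)\ge H_{11}(1-t,0)-1 .
\]
Both quantities tend to $+\infty$ as $t\uparrow1$. Finally,
$\rho(t)\to\rho_*=-P_*/c$ in $C^\eta$ for every $0\le\eta<1$.
\end{proof}

\end{document}
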